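# An analytic Gibbs phase rule for intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coronel and Rivera-Letelier proved that the phase transition locus of the Pomeau–Manneville map, in a space of Hölder potentials, is a topological hypersurface. They asked whether it is real-analytic at the critical Hölder exponent. We determine its regularity at every point and for every exponent. An explicit functional separates two cases: either the locus is locally a real-analytic hypersurface, or it has a corner containing a copy of the boundary of the negative cone of $\ell^\infty$. Corners always occur, so the question has a negative answer. However, the analytic points form a connected, open and dense subset of the locus, and generic finite-dimensional analytic families have real-analytic phase diagrams. We also show that the pressure cannot be continued analytically from the intermittent phase across any point of the locus.

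## 1. Introduction

### 1.1. Setting

Fix $\alpha>0$ and define $f:[0,1]\to[0,1]$ by $f(x)=x(1+x^\alpha)$ if this number is at most $1$, and $f(x)=x(1+x^\alpha)-1$ otherwise. Let $\mathcal M$ be the set of $f$-invariant Borel probability measures. The pressure of a continuous potential $\varphi$ is
$$P(\varphi)=\sup_{\mu\in\mathcal M}\Big(\operatorname{ent}(\mu)+\int\varphi\,d\mu\Big),$$
where $\operatorname{ent}$ is the entropy. The maximizers are the *equilibrium states*. Put $p(\varphi)=P(\varphi)-\varphi(0)\ge0$.

Throughout, $0<\gamma\le\min\{\alpha,1\}$. For $\alpha<\gamma\le 1$ there are no phase transitions; see [CR]. Let $H$ be the space of real $\gamma$-Hölder functions on $[0,1]$, with norm $\|\varphi\|_\gamma=\|\varphi\|_\infty+|\varphi|_\gamma$, where $|\varphi|_\gamma$ is the Hölder constant. Let $H_{\mathbb C}$ be the corresponding complex Banach algebra. Put
$$u(x)=x^\gamma .$$

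By [CR, §3], the space $H$ is the disjoint union of

- the *intermittent phase* $\mathcal I=\{p>0\}$,
- the *stationary phase* $\mathcal S=\operatorname{int}\{p=0\}$, and
- their common boundary $\mathcal T$, the *phase transition locus*.

Moreover [CR, §3.3], for each $\varphi\in H$ there is a number $\tau(\varphi)$ such that $\varphi-tu$ lies in $\mathcal I$, $\mathcal T$ or $\mathcal S$ according as $t<\tau(\varphi)$, $t=\tau(\varphi)$ or $t>\tau(\varphi)$. Thus
$$\mathcal I=\{\tau>0\},\qquad \mathcal T=\{\tau=0\},\qquad \mathcal S=\{\tau<0\}.$$

"Real-analytic" means locally the restriction of a Fréchet-holomorphic map. This agrees with the definition by holomorphic curves used in [CR]; see [KM, Theorem 7.19].

### 1.2. Previous results

The best description of $\mathcal T$ known to me is due to Coronel and Rivera-Letelier [CR]. They proved the following.

- $\mathcal T$ is the set where $P$ fails to be real-analytic. It is a topological submanifold of codimension one, namely the graph of a convex function (Theorem A).
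- For generic translates of a finite-dimensional subspace, the intersection with $\mathcal T$ is empty or a Lipschitz hypersurface (Theorem A′).
- The critical inverse temperature is finite and continuous exactly at the potentials for which $\delta_0$ is robustly the unique ground state (Theorem B).
- If $\gamma<\alpha$, then $\mathcal T$ is not a real-analytic set at the geometric potential $-\log Df$.

They ask [CR, §1.3]: *if $\gamma=\alpha\le1$, is $\mathcal T$ a codimension-one real-analytic subset of $H$?* This means that $\mathcal T$ is locally the zero set of a nonconstant real-analytic function.

The analyticity of $P$ on $\mathcal I$ is due to Inoquio-Renteria and Rivera-Letelier; see [CR, §3.1]. Transitions in temperature for special classes of potentials are studied in [PS, Sa, CIR]. Coronel and Monardes [CM] recently treated maps with several neutral fixed points. They proved that at the critical temperature at most one ergodic equilibrium state has positive entropy. To my knowledge, no part of $\mathcal T$ was known to be a $C^1$ hypersurface of $H$, and the question above was open.

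### 1.3. New results

Let $x_0=1$ and define $x_n\in(0,1)$ by $x_n(1+x_n^\alpha)=x_{n-1}$. Put
$$\sigma_n(\varphi)=\sum_{k=1}^n\big(\varphi(x_k)-\varphi(0)\big),\qquad a_n=\sum_{k=1}^n x_k^\gamma,\qquad
\theta(\varphi)=\limsup_{n\to\infty}\frac{\log n+\sigma_n(\varphi)}{a_n}.$$
The number $\theta(\varphi)$ is finite and depends only on the germ of $\varphi$ at $0$. Define
$$\mathcal T_{\rm reg}=\mathcal T\cap\{\theta<0\},\qquad \mathcal T_{\rm sing}=\mathcal T\cap\{\theta=0\}.$$

**Theorem 1 (regularity at every point).** *We have $\mathcal T=\mathcal T_{\rm reg}\cup\mathcal T_{\rm sing}$, and the following hold.*

*(a) If $\varphi\in\mathcal T_{\rm reg}$, then near $\varphi$ the function $\tau$ is real-analytic and $\mathcal T$ is a real-analytic hypersurface.*

*(b) If $\varphi\in\mathcal T_{\rm sing}$, there is a linear isomorphic embedding $E:\ell^\infty\to H$ such that*
$$\tau(\varphi+Ec)=\sup_i c_i\qquad\text{for all }c\in\ell^\infty .$$
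*The function $\tau$ is not Gateaux differentiable at $\varphi$, and $\mathcal T$ is not a $C^1$ hypersurface near $\varphi$. A real-analytic function on a connected open neighbourhood $U$ of $\varphi$ that vanishes on $U\cap\mathcal T$ vanishes identically.*

*(c) The functional $\theta$ takes every value in $(-\infty,0]$ on $\mathcal T$. If $\gamma=\alpha\le1$, then for all large $s$ the potential*
$$x\mapsto-\alpha x^\alpha-\frac{s\,x^\alpha}{\log(e/x)}$$
*belongs to $\mathcal T_{\rm sing}$. In particular, the question of [CR] has a negative answer for every $\alpha\in(0,1]$.*

For example, the geometric potential has $\theta=-1$ when $\gamma=\alpha$, and $\theta=0$ when $\gamma<\alpha$. It is a regular point in the first case and a singular point in the second.

**Theorem 2 (analytic Gibbs phase rule).**

*(a) $\mathcal T_{\rm reg}$ is a connected real-analytic hypersurface of $H$, and it is open and dense in $\mathcal T$.*

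*(b) Let $M$ be a finite-dimensional, second countable, real-analytic manifold, and let $A:M\to H$ be real-analytic. For all $\psi$ in a dense $G_\delta$ subset of $H$, the family $A+\psi$ avoids $\mathcal T_{\rm sing}$, and*
$$\{y\in M:A(y)+\psi\in\mathcal T\}$$
*is empty or a closed real-analytic submanifold of codimension one.*

*In particular, if $V\subset H$ is a subspace of dimension $k\ge1$, the translates of $V$ in a dense $G_\delta$ subset of $H/V$ meet $\mathcal T$ in the empty set or in a real-analytic manifold of dimension $k-1$.*

The next result shows the limits of this rule.

**Theorem 3 (sharpness).**

*(a) For every nonempty compact convex set $C\subset\mathbb R^k$ there is an affine embedding $A:\mathbb R^k\to H$ with $A^{-1}(\mathcal S)=\operatorname{int}C$ and $A^{-1}(\mathcal T)=\partial C$.*

*(b) Let $V=\operatorname{span}\{u,u^2\}$. For every compact $K\subset H$ there are arbitrarily small $\psi\in H$ such that, for every $\varphi\in K$, the curve $(\varphi-\psi+V)\cap\mathcal T$ is not real-analytic.*

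By (b), the exceptional set for this $V$ is dense and contains a translate of every compact set. So "dense $G_\delta$" in Theorem 2(b) cannot be replaced by "open and dense", nor by "prevalent" in the sense of [HSY].

Theorem A of [CR] says that the two analytic branches of $P$ do not join analytically. We prove that the intermittent branch has no continuation at all.

**Theorem 4 (natural boundary).** *Let $\varphi\in\mathcal T$ and let $U\subset H$ be an open neighbourhood of $\varphi$. No real-analytic function on $U$ agrees with $P$ on $U\cap\mathcal I$.*

This concerns continuation in $H$. It makes no claim about an individual line of potentials.

Finally, let $\beta_*(\varphi)=\inf\{\beta>0:p(\beta\varphi)=0\}\in(0,\infty]$ be the critical inverse temperature. By [CR, §1.2], for $\beta>0$ we have $\beta\varphi\in\mathcal I$ exactly when $\beta<\beta_*(\varphi)$. If $\beta_*(\varphi)$ is finite, then $\beta_*(\varphi)\varphi\in\mathcal T$.

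**Theorem 5 (coexistence and critical temperature).**

*(a) Let $\varphi\in\mathcal T_{\rm reg}$. Suppose that $\gamma<\alpha$, or that $\gamma=\alpha$ and $\sum_n ne^{\sigma_n(\varphi)}<\infty$. Then $\varphi$ has exactly two ergodic equilibrium states, $\delta_0$ and $\mu_\varphi$, and the tangent space of $\mathcal T$ at $\varphi$ is $\{\psi:\int\psi\,d\mu_\varphi=\psi(0)\}$. In the remaining case, $\delta_0$ is the only equilibrium state. When $\gamma=\alpha$, the series converges if $\theta(\varphi)<-\alpha$ and diverges if $\theta(\varphi)>-\alpha$.*

*(b) Suppose $\beta_*(\varphi)<\infty$. Then $\beta_*$ is real-analytic near $\varphi$ if and only if $\beta_*(\varphi)\varphi\in\mathcal T_{\rm reg}$. If $\gamma<\alpha$, this is equivalent to $\theta(\varphi)<0$, and also to the continuity of $\beta_*$ at $\varphi$.*

Thus for $\gamma<\alpha$ the transition is of first order on an open dense part of $\mathcal T$, and the continuity in Theorem B of [CR] improves to analyticity. For $\gamma=\alpha$, coexistence and uniqueness each hold on a nonempty open part of $\mathcal T$.

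### 1.4. Method and credit

We use an induced transfer operator, as in [PS, Sa]. Inducing is avoided in [CR] for small $\gamma$ because the distortion is unbounded. The observation that restores it is that the distortion along an excursion of length $n$ is $o(a_n)$. It is therefore absorbed whenever $\theta<0$.

The competition between a renewal equation and the convergence threshold of its series goes back to Fisher [Fi] and Hofbauer [Ho], and it underlies Sarig's discriminant [Sa]. The density of $\mathcal T_{\rm reg}$ is analogous to the genericity theorem of Cyr and Sarig [CS]. Theorem 1(b) builds on the classical fact that the $\limsup$ seminorm on $\ell^\infty$ is nowhere Gateaux differentiable [Ph]. Theorem 3(a) is a flexibility statement in the spirit of [KQ]. Theorem 4 is an analogue of the theorems of Isakov [Is] and Friedli–Pfister [FP] for lattice models, with a different proof.

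## 2. Preliminaries

Besides the description of the phases recalled above, we use three facts from [CIR, Lemma 2.1, Proposition 2.9, Lemma 2.6]. They are also stated in [CR, §§1–2].

**(F1)** We have $nx_n^\alpha\to1/\alpha$. There is $\varepsilon_0>0$ such that $Df^n\ge(1+\varepsilon_0n)^{1+1/\alpha}$ on $(x_{n+1},x_n]$ for all $n\ge1$.

**(F2)** For continuous $\varphi$ we have $P(\varphi)=\lim\frac1n\log Z_n$, where $Z_n=\sum_{y\in f^{-n}(1)}e^{S_n\varphi(y)}$ and $S_n\varphi=\sum_{j<n}\varphi\circ f^j$.

**(F3)** The set $\mathcal M$ is compact and the entropy is upper semicontinuous on it.

### 2.1. The functionals $\tau$ and $\theta$

The pressure is convex, monotone, and $1$-Lipschitz for the uniform norm. Since $\tau(\varphi)=\min\{t:p(\varphi-tu)=0\}$, the function $\tau$ is convex and
$$\tau(\varphi+tu)=\tau(\varphi)+t,\qquad \psi-\psi(0)\le tu\ \Longrightarrow\ \tau(\varphi+\psi)\le\tau(\varphi)+t. \tag{1}$$
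As $|\psi-\psi(0)|\le|\psi|_\gamma u$, the function $\tau$ is $1$-Lipschitz. Testing the pressure with the invariant measure $\delta_1$ gives
$$\tau(\varphi)\ge\varphi(1)-\varphi(0). \tag{2}$$

By (F1),
$$a_n\asymp n^{1-\gamma/\alpha}\quad(\gamma<\alpha),\qquad\qquad \alpha a_n=\log n+O(1)\quad(\gamma=\alpha). \tag{3}$$
For the second formula, use $\log(1/x_n)=\sum_{k\le n}\log(1+x_k^\alpha)=a_n+O(1)$. Hence
$$\theta(\varphi)=b+\limsup_n\frac{\sigma_n(\varphi)}{a_n},\qquad b=\begin{cases}0,&\gamma<\alpha,\\ \alpha,&\gamma=\alpha.\end{cases} \tag{4}$$
Since $|\sigma_n(\varphi)|\le a_n|\varphi|_\gamma$ and $a_n\to\infty$, the functional $\theta$ is $1$-Lipschitz, and
$$\theta(\varphi+tu+\psi)=\theta(\varphi)+t\qquad\text{if }\psi\in H\text{ and }\psi(x)=o(x^\gamma)\text{ as }x\to0. \tag{5}$$

### 2.2. The induced operator

Let $g_0:[0,1]\to[0,x_1]$ and $g_1:[0,1]\to[x_1,1]$ be the inverse branches of $f$, with $g_1(0)=x_1$. For $n\ge1$ put $G_n=g_0^{n-1}\circ g_1$. This is an increasing homeomorphism of $[0,1]$ onto $[x_n,x_{n-1}]$. Its Lipschitz constant $\kappa_n$ satisfies $\kappa_n\le\kappa:=\max g_1'<1$. By (F1), also $\kappa_n=O(n^{-1-1/\alpha})$.

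Put $d_n=\sum_{k\le n}\kappa_k^\gamma$. Since $\kappa_k=o(x_k)$,
$$d_n=o(a_n),\qquad\text{and}\qquad d_n=O(1)\ \text{ if }\gamma=\alpha. \tag{6}$$

For $\varphi\in H_{\mathbb C}$ define
$$\Phi_n^\varphi=\sum_{k=1}^n\big(\varphi\circ G_k-\varphi(0)\big).$$
For $x>0$ we have $\Phi_n^\varphi(x)=S_n\varphi(G_nx)-n\varphi(0)$. Also $\Phi_n^\varphi(0)=\sigma_n(\varphi)$ and $|\Phi_n^\varphi|_\gamma\le d_n|\varphi|_\gamma$. Therefore
$$\|\Phi_n^\varphi-\sigma_n(\varphi)\|_\gamma\le2d_n|\varphi|_\gamma,\qquad 
\|e^{\Phi_n^\varphi}\|_\gamma\le\exp\big(\operatorname{Re}\sigma_n(\varphi)+2d_n|\varphi|_\gamma\big). \tag{7}$$
In particular $\|\Phi_n^\varphi\|_\gamma=o(n)$, uniformly on bounded sets of potentials.

The induced operator is
$$L_{\varphi,q}v=\sum_{n\ge1}w_n\cdot v\circ G_n,\qquad w_n=e^{\Phi_n^\varphi-qn}.$$
For real $\varphi,q$ and $v\ge0$, it is always defined, with values in $[0,\infty]$.

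**Lemma 6.** *Suppose $\theta(\varphi)<0$ and put $\delta=-\theta(\varphi)/3$. There is $C$ such that, for all $n\ge1$ and all $\psi\in H_{\mathbb C}$ with $|\psi|_\gamma\le\delta$,*
$$\|e^{\Phi_n^{\varphi+\psi}}\|_\gamma\le Cn^{-1}e^{-\delta a_n}.$$
*The right side is summable.*

*Proof.* By (6) and (7), the logarithm of the left side is at most $-\log n+(\theta(\varphi)+\delta+o(1))a_n$, uniformly in $\psi$. Summability follows from (3). ∎

**Lemma 7.** *Let $\varphi\in H$ and $q\ge0$, and let $h$ be a strictly positive continuous function.*

*(a) If $L_{\varphi,q}h\ge h$, then $p(\varphi)\ge q$.*

*(b) If $L_{\varphi,q}h\le h$, then $p(\varphi)\le q$.*

*(c) Suppose $L_{\varphi,0}1\le C$ with $C\ge1$. If $v\in H$ is strictly increasing and $v(0)=0$, then $\tau(\varphi-sv)\le0$ for all $s\ge(\log C)/v(x_1)$.*

*Proof.* We may assume $\varphi(0)=0$. The points of $f^{-n}(1)$ are the $2^n$ distinct points $g_{i_1}\cdots g_{i_n}(1)$. Since $g_1(1)=1$, we may append a letter $1$ to the word $i_1\dots i_n$ without changing the point. Cutting after every letter $1$ then writes the point uniquely as $G_{n_1}\cdots G_{n_k}(1)$ with $n_1+\dots+n_k=n+1$. Consequently
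$$\sum_{k\ge1}(L_{\varphi,q}^k1)(1)=e^{\varphi(1)-q}\sum_{n\ge0}e^{-qn}Z_n .$$

In case (a) the left side diverges, so $P(\varphi)\ge q$ by (F2). In case (b) we have $L_{\varphi,q+\varepsilon}h\le e^{-\varepsilon}h$ for every $\varepsilon>0$. The series therefore converges at $q+\varepsilon$, and $P(\varphi)\le q+\varepsilon$.

For (c), note that $\Phi_n^v\ge v(x_1)$. Thus $L_{\varphi-sv,0}1\le Ce^{-sv(x_1)}\le1$, and (b) applies. ∎

**Lemma 8.** *If $\theta(\varphi)>0$, then $\sum_n\exp(\min\Phi_n^\varphi)=\infty$. Moreover, $\theta\le\tau$ on $H$.*

*Proof.* Let $\theta(\varphi)>0$. If $\gamma<\alpha$, the terms of the series are unbounded by (4), (6) and (7).

If $\gamma=\alpha$, then $ne^{\sigma_n(\varphi)}$ is unbounded. For $n<j\le2n$ we have
$$|\sigma_j(\varphi)-\sigma_n(\varphi)|\le|\varphi|_\gamma\, nx_n^\alpha=O(1).$$
Since $d_j=O(1)$, the sums over the blocks $n<j\le2n$ are unbounded. This proves the first claim.

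By monotone convergence, $L_{\varphi,q}1\ge1$ for some $q>0$. So $\theta(\varphi)>0$ implies $\tau(\varphi)>0$, by Lemma 7(a). For arbitrary $\varphi$, apply this to $\varphi-tu$ with $t<\theta(\varphi)$. ∎

Lemma 8 shows that $\mathcal T=\mathcal T_{\rm reg}\cup\mathcal T_{\rm sing}$. We will also use the open set
$$\mathcal R=\{\theta<\tau\}=\mathcal T_{\rm reg}+\mathbb Ru .$$

## 3. The leading eigenvalue

Put
$$\mathcal D=\{(\varphi,q)\in H\times[0,\infty):\ q>0\ \text{ or }\ \theta(\varphi)<0\}.$$
We have $\|v\circ G_n\|_\gamma\le\|v\|_\gamma$. By (7) and Lemma 6, the series defining $L_{\varphi,q}$ converges locally uniformly in operator norm on $H_{\mathbb C}$ in each of the following situations. Consequently:

- $(\varphi,q)\mapsto L_{\varphi,q}$ is continuous on $\mathcal D$;
- it is holomorphic on $H_{\mathbb C}\times\{\operatorname{Re}q>0\}$;
- $\varphi\mapsto L_{\varphi,0}$ is holomorphic on a complex neighbourhood of $\{\theta<0\}$.

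The following Perron–Frobenius theorem does not require bounded distortion.

**Proposition 9.** *Let $(\varphi,q)\in\mathcal D$ and $L=L_{\varphi,q}$. The spectral radius $\lambda=\lambda(\varphi,q)$ of $L$ is a positive, isolated, algebraically simple eigenvalue. There are a strictly positive $h\in H$ and a probability measure $\nu$ with*
$$Lh=\lambda h,\qquad \nu\circ L=\lambda\nu,\qquad\nu(h)=1.$$
*Both $\lambda$ and $h$ depend continuously on $(\varphi,q)\in\mathcal D$. The function $\lambda$ is real-analytic on $H\times(0,\infty)$, and $\lambda(\cdot,0)$ is real-analytic on $\{\theta<0\}$.*

*Proof.* **Quasi-compactness.** Put $W=\sum_n\|w_n\|_\gamma<\infty$ and $r=\lim_k\|L^k1\|_\infty^{1/k}$. The number $r$ is the spectral radius of $L$ on $C[0,1]$, and $0<\min L1\le r\le\lambda$.

Write $L^kv=\sum_{\mathbf n\in\mathbb N^k}w_{\mathbf n}\cdot v\circ G_{\mathbf n}$. Here $G_{\mathbf n}$ is $\kappa^k$-Lipschitz, $w_{\mathbf n}>0$, and $\sum_{\mathbf n}\|w_{\mathbf n}\|_\gamma\le W^k$. The identity
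$$L^kv(x)-L^kv(y)=\sum_{\mathbf n}w_{\mathbf n}(x)\big(v(G_{\mathbf n}x)-v(G_{\mathbf n}y)\big)+\sum_{\mathbf n}\big(w_{\mathbf n}(x)-w_{\mathbf n}(y)\big)v(G_{\mathbf n}y)$$
gives
$$\|L^kv\|_\gamma\le\kappa^{k\gamma}\|L^k1\|_\infty\,\|v\|_\gamma+W^k\|v\|_\infty .$$

Hennion's theorem [He] states that inequalities $\|L^kv\|\le r_k\|v\|+R_k\|v\|'$, where the unit ball of $\|\cdot\|$ is totally bounded for $\|\cdot\|'$, bound the essential spectral radius by $\liminf r_k^{1/k}$. By Arzelà–Ascoli it applies here, and gives the bound $\kappa^\gamma r<\lambda$.

Hence the spectral values of modulus $\lambda$ are isolated eigenvalues of finite multiplicity. Let $v_0$ be an eigenfunction for one of them. Its existence shows $\lambda\le r$, so $\lambda=r$. The function $h=|v_0|\in H$ satisfies $Lh\ge\lambda h$.

**The eigenmeasure.** For $z>\lambda$, let $R_z=\sum_{k\ge0}z^{-k-1}L^k$ act on $C[0,1]$. Let $R_z1$ attain its maximum $M_z$ at $y_z$. From $Lh\ge\lambda h$ we get $M_z\ge1/(z-\lambda)$. The probability measures $\nu_z(v)=R_zv(y_z)/M_z$ satisfy
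$$\nu_z(Lv)=z\nu_z(v)-v(y_z)/M_z .$$
Any weak limit point $\nu$ as $z\downarrow\lambda$ therefore satisfies $\nu\circ L=\lambda\nu$.

**Positivity and simplicity.** The intervals $G_{\mathbf n}([0,1])$ with $\mathbf n\in\mathbb N^k$ cover $(0,1]$ and have length at most $\kappa^k$. So if $v\ge0$ is continuous and nonzero, then $L^kv>0$ everywhere for some $k$. In particular $\nu(v)>0$.

Since $Lh-\lambda h\ge0$ has integral zero, $Lh=\lambda h$. It follows that $h>0$, and we normalize $\nu(h)=1$.

If $v$ is a real eigenfunction for $\lambda$, then $v-\min(v/h)\,h$ is nonnegative, has a zero, and is fixed by $\lambda^{-1}L$. So it vanishes. The equation $(L-\lambda)v=h$ has no solution, as one sees by applying $\nu$. Thus $\lambda$ is algebraically simple, with spectral projection $\Pi v=\nu(v)h$. In particular $h=\Pi1$.

**Dependence on parameters.** By analytic perturbation theory [Ka, Chapters IV and VII], an operator $L'$ close to $L$ has exactly one spectral value in a fixed small disc around $\lambda$. This eigenvalue and its projection are holomorphic in $L'$.

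If $L'=L_{\varphi',q'}$ with $(\varphi',q')\in\mathcal D$ close to $(\varphi,q)$, then $(\lambda-\varepsilon)h\le L'h\le(\lambda+\varepsilon)h$ with $\varepsilon$ small. Hence $|\lambda(\varphi',q')-\lambda|\le\varepsilon$, and $\lambda(\varphi',q')$ is that eigenvalue. ∎

**Corollary 10.** *For $(\varphi,q)\in\mathcal D$ we have $p(\varphi)>q$ if and only if $\lambda(\varphi,q)>1$. Moreover,*
$$\lambda(\varphi,p(\varphi))=1\qquad\text{for all }\varphi\in\mathcal I\cup\mathcal T_{\rm reg}.$$

*Proof.* If $\lambda(\varphi,q)\le1$, then $p(\varphi)\le q$ by Lemma 7(b). If $\lambda(\varphi,q)>1$, then $\lambda(\varphi,q')>1$ for some $q'>q$, and $p(\varphi)\ge q'$ by Lemma 7(a).

For $\varphi\in\mathcal I$, the displayed equality follows by continuity in $q$. For $\varphi\in\mathcal T_{\rm reg}$, apply it to $\varphi+tu$ and let $t\downarrow0$. ∎

For $(\varphi,q)\in\mathcal D$, define numbers $\pi_n>0$ and a measure $m=m_{\varphi,q}$ on $(0,1]$ by
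$$\pi_n=\nu(w_n\cdot h\circ G_n),\qquad \int v\,dm=\sum_{n\ge1}\sum_{k=1}^n\nu\big(v\circ G_k\cdot w_n\cdot h\circ G_n\big).$$
The total mass of $m$ is $|m|=\sum_nn\pi_n$. It may be infinite when $q=0$. The first-order perturbation formula $\dot\lambda=\nu(\dot Lh)$ gives
$$D_\varphi\lambda\cdot\psi=\sum_n\nu\big(\Phi_n^\psi\, w_n\cdot h\circ G_n\big)=\int(\psi-\psi(0))\,dm,\qquad \partial_q\lambda=-|m|\quad(q>0). \tag{8}$$
Taking $\psi=u$ shows that $0<\int u\,dm<\infty$. This also gives absolute convergence in (8) for every $\psi\in H$.

## 4. Proof of Theorem 1

### Part (a)

For $\psi\in\mathcal R$ we have $\psi-\tau(\psi)u\in\mathcal T_{\rm reg}$. By Corollary 10,
$$\lambda(\psi-\tau(\psi)u,\,0)=1 .$$
The function $\tau$ is continuous, and $D_\varphi\lambda\cdot u>0$ by (8). The analytic implicit function theorem shows that $\tau$ is real-analytic on $\mathcal R$. For $\varphi\in\mathcal T_{\rm reg}$ and $m=m_{\varphi,0}$, it also gives
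$$D\tau(\varphi)\psi=\frac{\int(\psi-\psi(0))\,dm}{\int u\,dm}. \tag{9}$$
Since $D\tau(\varphi)u=1$, the level set $\mathcal T$ is a real-analytic hypersurface near $\varphi$.

### Part (b)

Let $\tau(\varphi)=\theta(\varphi)=0$.

**The embedding.** Choose $n_1<n_2<\cdots$ with $b+\sigma_{n_j}(\varphi)/a_{n_j}\to0$. Put $y_0=2$ and $y_j=x_{n_j}$. Passing to a sparse subsequence, we may assume that for all $j\ge1$,
$$y_j<\frac{y_{j-1}}2,\qquad \sum_{k\ge1:\ x_k>y_{j-1}/2}x_k^\gamma\le\frac{a_{n_j}}j. \tag{10}$$

Fix a map $\iota:\mathbb N\to\mathbb N$ that takes every value infinitely often. For $c\in\ell^\infty$, let $\chi_c$ be the continuous function on $(0,1]$ that, for every $j\ge1$, equals $c_{\iota(j)}$ on $[y_j,y_{j-1}/2]$ and is affine on $[y_j/2,y_j]$. Put $Ec=u\chi_c$ on $(0,1]$ and $Ec(0)=0$.

The map $E$ is linear, and $E\mathbf 1=u$ for $\mathbf 1=(1,1,\dots)$. Away from the break points, $|\chi_c'(x)|\le4\|c\|_\infty/x$. Hence $|(Ec)'|\le(1+4/\gamma)\|c\|_\infty u'$. Integrating this, and comparing $Ec(y_j)$ with $Ec(0)$, we get
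$$\|c\|_\infty\le|Ec|_\gamma\le(1+4/\gamma)\|c\|_\infty .$$
As $\|Ec\|_\infty\le\|c\|_\infty$, the map $E$ is an isomorphic embedding.

By (10),
$$\Big|\frac{\sigma_{n_j}(Ec)}{a_{n_j}}-c_{\iota(j)}\Big|\le\frac{2\|c\|_\infty}{j}.$$
Letting $j\to\infty$ within $\iota^{-1}(i)$ gives $\theta(\varphi+Ec)\ge c_i$ for each $i$. On the other hand $Ec\le(\sup_ic_i)u$, so $\tau(\varphi+Ec)\le\sup_ic_i$ by (1). Lemma 8 now yields
$$\theta(\varphi+Ec)=\tau(\varphi+Ec)=\sup_ic_i. \tag{11}$$

**No tangent hyperplane.** Put $\eta=E(1,-1,0,0,\dots)$. Then
$$\theta(\varphi+t\eta)=\tau(\varphi+t\eta)=|t|, \tag{12}$$
so $\tau$ is not Gateaux differentiable at $\varphi$.

For each $\psi\in H$, the curve $t\mapsto\varphi+t\psi-\tau(\varphi+t\psi)u$ lies in $\mathcal T$. By convexity it has a right derivative at $0$, which belongs to $\psi+\mathbb Ru$. For $\psi=\pm\eta$ these derivatives are $\pm\eta-u$. Hence the one-sided tangent vectors to $\mathcal T$ at $\varphi$ span $H$, and $\mathcal T$ is not a $C^1$ hypersurface near $\varphi$.

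**No analytic equation.** Suppose $F$ is real-analytic on $U$, vanishes on $U\cap\mathcal T$, and is not identically zero. Choose $\xi\in H$ such that $s\mapsto F(\varphi+s\xi)$ is not identically zero near $0$. Expanding in powers of $s$, we find $\rho>0$ and an integer $l\ge0$ such that
$$F(\varphi+Ec+s\xi)=s^lF_1(c,s)\qquad(\|c\|_\infty<\rho,\ |s|<\rho).$$
Here $F_1$ is real-analytic, and $F_0=F_1(\cdot,0)$ is not identically zero on the ball $B=\{\|c\|_\infty<\rho\}$.

Let $c\in B$ satisfy $\sup_ic_i=0$, and put $c(s)=c-\tau(\varphi+Ec+s\xi)\mathbf 1$. Then $\varphi+Ec(s)+s\xi\in\mathcal T$, and $c(s)\to c$ as $s\to0$ by (11). Therefore $F_1(c(s),s)=0$ for small $s\ne0$, and $F_0(c)=0$.

For each $i$, it follows that $F_0$ vanishes on $\{c\in B:c_i=0,\ \sup_{j\ne i}c_j<0\}$. This is a nonempty relatively open subset of $B\cap\{c_i=0\}$. By the identity theorem, $F_0$ vanishes on all of $B\cap\{c_i=0\}$.

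Now let $\|c\|_\infty<\rho/2$, and suppose the coordinates of $c$ are pairwise distinct. The function $t\mapsto F_0(c-t\mathbf 1)$ is analytic on $(-\rho/2,\rho/2)$ and vanishes at every $c_i$. These zeros accumulate inside the interval, so $F_0(c)=0$. Such sequences $c$ are dense in the ball of radius $\rho/2$. Thus $F_0\equiv0$, a contradiction.

### Part (c)

Let $t<0$. By (4) and (5), $\theta=t$ on the line $\{(t-b)u-su^2:s\in\mathbb R\}$. On this line $\tau\le0$ for large positive $s$, by Lemmas 6 and 7(c). By (2), $\tau>0$ for large negative $s$. So the line meets $\mathcal T$.

It remains to attain the value $0$. If $\gamma<\alpha$, the geometric potential lies in $\mathcal T$ [CR, §4.2] and is $o(x^\gamma)$, so it has $\theta=0$.

Let $\gamma=\alpha$, and put $v(x)=x^\alpha/\log(e/x)$ with $v(0)=0$. Then $0<v'(x)\le(1+\alpha)x^{\alpha-1}$, so $v$ is strictly increasing and belongs to $H$. Put $\varphi_s=-\alpha u-sv$. By (4) and (5), $\theta(\varphi_s)=0$.

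By (F1), $v(x_k)\sim1/(k\log k)$, so $\sigma_n(v)\sim\log\log n$. As $\varphi_2$ is decreasing, (3) gives
$$\max e^{\Phi_n^{\varphi_2}}=e^{-\alpha a_n-2\sigma_n(v)}=n^{-1}(\log n)^{-2+o(1)}.$$
Thus $L_{\varphi_2,0}1$ is bounded. By Lemma 7(c), $\tau(\varphi_s)\le0$ for all large $s$. By Lemma 8, $\tau(\varphi_s)\ge\theta(\varphi_s)=0$. So $\varphi_s\in\mathcal T_{\rm sing}$. ∎

## 5. Proofs of Theorems 2 and 3

Every compact set can be moved off the singular set by a small translation.

**Lemma 11.** *For every compact $K\subset H$ and every $\varepsilon>0$, there is $\psi\in H$ with $\|\psi\|_\gamma\le2\varepsilon$ and $K+\psi\subset\mathcal R$.*

*Proof.* The set $\mathcal R$ is invariant under adding multiples of $u$. Replacing $K$ by the compact set $\{\varphi-\theta(\varphi)u:\varphi\in K\}$, we may assume $\theta=0$ on $K$.

By Lemma 8, $K+\varepsilon u\subset\mathcal I$. By compactness there is $p_0>0$ with $p\ge p_0$ on $K+\varepsilon u$. Choose $0<\delta<p_0/\varepsilon$ and put $\psi=\varepsilon\max\{u-\delta,0\}$.

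Then $\|\psi\|_\gamma\le2\varepsilon$, $\psi(0)=0$ and $\|\psi-\varepsilon u\|_\infty<p_0$. So $p(\varphi+\psi)>0$ for every $\varphi\in K$. Since $\psi$ vanishes near $0$, we conclude that $\theta(\varphi+\psi)=0<\tau(\varphi+\psi)$. ∎

### Proof of Theorem 2

(a) By Lemma 11, the open set $\mathcal R$ is dense. It is also path connected. Indeed, given two of its points, translate the segment between them slightly into $\mathcal R$, and join the old endpoints to the new ones inside small balls.

The continuous retraction $\varphi\mapsto\varphi-\tau(\varphi)u$ of $H$ onto $\mathcal T$ maps $\mathcal R$ onto $\mathcal T_{\rm reg}=\mathcal T\cap\mathcal R$. So $\mathcal T_{\rm reg}$ is connected, and open and dense in $\mathcal T$. It is analytic by Theorem 1(a).

(b) Call $(y,\psi)\in M\times H$ *good* if $A(y)+\psi\in\mathcal R$, and the function $\tau(A(\cdot)+\psi)$ and its differential do not both vanish at $y$. Since $\tau$ is analytic on $\mathcal R$, the good pairs form an open set. For compact $Q\subset M$, the set
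$$\mathcal G_Q=\{\psi:(y,\psi)\text{ is good for all }y\in Q\}$$
is therefore open.

It is also dense. Given $\psi_0$, Lemma 11 provides a nearby $\psi_1$ with $A(Q)+\psi_1\subset\mathcal R$. The function $\tau(A(\cdot)+\psi_1)$ is analytic on a neighbourhood of $Q$. By Sard's theorem it has regular values $t$ arbitrarily close to $0$, and for these $\psi_1-tu\in\mathcal G_Q$.

Exhaust $M$ by compact sets $Q_j$. By Baire's theorem, $\mathcal G=\bigcap_j\mathcal G_{Q_j}$ is a dense $G_\delta$. For $\psi\in\mathcal G$, the family $A+\psi$ lies in $\mathcal R$, and $0$ is a regular value of the analytic function $\tau(A(\cdot)+\psi)$. This proves the main assertion.

If $A$ is the inclusion of $V$, then $\mathcal G+V=\mathcal G$. Since $V$ has a closed complement, $\mathcal G/V$ is a dense $G_\delta$ in $H/V$. ∎

### Proof of Theorem 3

(a) Fix $\varphi\in\mathcal T_{\rm sing}$ and the embedding $E$ of Theorem 1(b). Let $(e_i)$ be a sequence dense in the unit sphere of $\mathbb R^k$. Put
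$$c_i(y)=\langle e_i,y\rangle-\max_{z\in C}\langle e_i,z\rangle,\qquad A(y)=\varphi+Ec(y).$$
The map $A$ is affine and injective, and $\tau(A(y))=\sup_ic_i(y)$. By the separation and supporting hyperplane theorems, this supremum is positive outside $C$, zero on $\partial C$, and negative on $\operatorname{int}C$.

(b) Since $u\in V$, we may again assume $\theta=0$ on $K$. The functions $\varphi\mapsto(\log n+\sigma_n(\varphi))/a_n$ are all $1$-Lipschitz, and their pointwise upper limit on $K$ is $0$. Using finite nets in $K$, together with (3), (6) and (7), we see that
$$r_n:=\max\Big\{0,\ \log n+\sup_{\varphi\in K}\max\Phi_n^\varphi\Big\}+2\log\log(n+2)=o(a_n).$$

Fix $\varepsilon>0$. Choose $N_1<N_2<\cdots$ with $r_n\le\varepsilon2^{-j-1}a_n$ for all $n\ge N_j$. Put
$$\psi=\varepsilon\sum_{j\ge1}2^{-j}\max\Big\{u-\tfrac12x_{N_{j+1}}^\gamma,\ 0\Big\}.$$
Then $\|\psi\|_\gamma\le2\varepsilon$, the function $\psi$ is nondecreasing, and $\psi(x)=o(x^\gamma)$. For $N_j\le n\le N_{j+1}$, the $j$-th term alone gives
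$$\Phi_n^\psi\ge\sigma_n(\psi)\ge\varepsilon2^{-j-1}a_n\ge r_n .$$
Hence $e^{\Phi_n^{\varphi-\psi}}\le1/(n\log^2(n+2))$ for all $\varphi\in K$ and $n\ge N_1$. So $L_{\varphi-\psi,0}1$ is bounded.

Fix $\varphi\in K$ and put $T(s)=\tau(\varphi-\psi-su^2)$. By (5) and Lemma 8, $T\ge0$. By Lemma 7(c), $T(s)=0$ for all large $s$. By (2), $T(s)\to\infty$ as $s\to-\infty$. So $T$ is not real-analytic.

In affine coordinates, $(\varphi-\psi+V)\cap\mathcal T$ is the graph of $T$. Since $T$ is Lipschitz, this graph has no vertical tangent. If it were a real-analytic curve, the implicit function theorem would make $T$ real-analytic. ∎

## 6. Proof of Theorem 4

Fix $\varphi\in\mathcal T$. For $t>0$ put $p_t=p(\varphi+tu)$. Then $p_t$ is positive and nondecreasing, and $p_t\to0$ as $t\downarrow0$.

Let $m_t=m_{\varphi+tu,\,p_t}$, and let $\pi_n(t)$ be the corresponding numbers from Section 3. Implicit differentiation of $\lambda(\cdot,p(\cdot))=1$ on $\mathcal I$, using (8), gives
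$$DP(\varphi+tu)\psi=\frac1{|m_t|}\int\psi\,dm_t\qquad(\psi\in H).$$

We apply this to the test functions $\psi_N(x)=\max\{x_N-x,0\}$. They satisfy $0\le\psi_N\le1$ and $\|\psi_N\|_\gamma\le2$. Also $\psi_N\circ G_k=0$ for $k\le N$, while $\psi_N\circ G_{N+2}\ge x_N-x_{N+1}=x_{N+1}^{1+\alpha}$. Hence
$$x_{N+1}^{1+\alpha}\,\pi_{N+2}(t)\le\int\psi_N\,dm_t\le\sum_{n>N}n\,\pi_n(t).$$

For $t$ in a compact subset of $(0,\infty)$, the eigenfunctions and the masses $|m_t|$ are bounded above and away from zero, by Proposition 9 and (8). Moreover $\|\Phi_n^{\varphi+tu}\|_\infty=o(n)$ uniformly. Thus $\pi_n(t)=e^{-np_t+o(n)}$ uniformly, and
$$\lim_{N\to\infty}\frac1N\log\big(DP(\varphi+tu)\psi_N\big)=-p_t\qquad\text{locally uniformly in }t>0. \tag{13}$$

Suppose $\widetilde P$ is real-analytic on $U$ and equals $P$ on $U\cap\mathcal I$. Its holomorphic extension has bounded derivative on a complex ball around $\varphi$. So there are $R>0$ and $C\ge1$, independent of $N$, such that the functions
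$$F_N(z)=D\widetilde P(\varphi+zu)\psi_N$$
are holomorphic and bounded by $C$ on $\{|z|<3R\}$, and equal $DP(\varphi+tu)\psi_N$ at $z=t\in(0,3R)$.

Put $a=p_R/2>0$. By (13), $|F_N|\le e^{-aN}$ on $[R,2R]$ for all large $N$. Let $\omega$ be the harmonic measure of the slit $[R,2R]$ in the domain $\Omega=\{|z|<3R\}\setminus[R,2R]$. It is continuous and strictly positive on $\Omega$. The maximum principle for $\log|F_N|$, in the form of the two-constants theorem [Ra, §4.3], gives
$$|F_N(z)|\le Ce^{-aN\omega(z)}\qquad(z\in\Omega).$$
Comparing with (13), we get $p_t\ge a\,\omega(t)$ for $0<t<R$. Letting $t\downarrow0$ gives $0\ge a\,\omega(0)>0$, a contradiction. ∎

## 7. Proof of Theorem 5

### Part (a)

Let $w_n,h,\nu,\pi_n,m$ be the objects attached to $(\varphi,0)$. Here $\lambda=1$.

If $\gamma<\alpha$, then $|m|=\sum n\pi_n<\infty$ by Lemma 6 and (3). If $\gamma=\alpha$, then (3), (6) and (7) give
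$$n\pi_n\asymp ne^{\sigma_n(\varphi)}\asymp e^{\sigma_n(\varphi+\alpha u)}.$$
Lemmas 6 and 8, applied to $\varphi+\alpha u$, prove the last sentence of (a). It remains to show that there is a second ergodic equilibrium state exactly when $|m|<\infty$, and that it is $m/|m|$.

**Identification.** Let $\mu\ne\delta_0$ be an equilibrium state for $\varphi$, so that $\int u\,d\mu>0$. For every $\psi\in H$, testing the pressure with $\mu$ gives
$$0=p\big(\varphi+\psi-\tau(\varphi+\psi)u\big)\ge\int(\psi-\psi(0))\,d\mu-\tau(\varphi+\psi)\int u\,d\mu .$$
So $\psi\mapsto\int(\psi-\psi(0))\,d\mu\big/\int u\,d\mu$ is a subgradient of $\tau$ at $\varphi$. It must equal the derivative (9). Taking $\psi$ that vanish near $0$, we see that $\mu|_{(0,1]}$ is a positive multiple of $m$.

Hence $|m|<\infty$, and $\mu$ is a convex combination of $\delta_0$ and $\mu_\varphi:=m/|m|$ that gives positive weight to $\mu_\varphi$. Thus $\mu_\varphi$ is invariant. Since entropy is affine, $\mu_\varphi$ is an equilibrium state.

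The set of equilibrium states is then the segment $[\delta_0,\mu_\varphi]$. It is a face of $\mathcal M$, so its endpoints are ergodic. The formula for the tangent space follows from (9).

**Existence.** Suppose $|m|<\infty$. Let $p_t=p(\varphi+tu)$, and let $h_t$ be the eigenfunction for $(\varphi+tu,p_t)$. By Proposition 9, $h_t\to h$ in $H$ as $t\downarrow0$. We have
$$\nu(L_{\varphi+tu,\,p_t}h_t)=\nu(h_t)=\nu(L_{\varphi,0}h_t).$$
Subtracting $\nu(L_{\varphi,p_t}h_t)$ from both ends gives
$$\sum_ne^{-np_t}\,\nu\big((e^{t\Phi_n^u}-1)\,w_n\cdot h_t\circ G_n\big)=\sum_n(1-e^{-np_t})\,\nu(w_n\cdot h_t\circ G_n).$$

Let $\delta$ be as in Lemma 6. For $0<t\le\delta$ we have $0\le(e^{t\Phi_n^u}-1)/t\le e^{\delta\Phi_n^u}/\delta$. By Lemma 6 and dominated convergence, the left side divided by $t$ tends to $\int u\,dm$. Since $0\le(1-e^{-np_t})/p_t\le n$, the right side divided by $p_t$ tends to $|m|$. Therefore
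$$\lim_{t\downarrow0}\frac{p_t}t=\frac1{|m|}\int u\,dm>0 .$$

Let $\mu_t$ be an equilibrium state for $\varphi+tu$. Since $p(\varphi)=0$, we have $p_t\le t\int u\,d\mu_t$. By (F3), any limit point of $\mu_t$ as $t\downarrow0$ is an equilibrium state $\mu$ for $\varphi$. It satisfies $\int u\,d\mu>0$, so $\mu\ne\delta_0$.

### Part (b)

Since $\beta_*(s\psi)=\beta_*(\psi)/s$ for $s>0$, we may assume $\beta_*(\varphi)=1$. Then $\varphi\in\mathcal T$. When $\gamma<\alpha$, the functional $\theta$ is positively homogeneous by (4), so this normalization preserves its sign.

**Regular case.** Suppose $\varphi\in\mathcal T_{\rm reg}$. With the notation of part (a), put $\rho_n=w_n\cdot(h\circ G_n)/h$. Then $\sum_n\rho_n=1$, $0<\rho_n<1$, and
$$\Phi_n^\varphi=\log\rho_n+\log h-\log h\circ G_n .$$
By (8) and $\nu\circ L_{\varphi,0}=\nu$,
$$\int(\varphi-\varphi(0))\,dm=\sum_n\nu(h\rho_n\log\rho_n)+\nu(h\log h)-\nu\big(L_{\varphi,0}(h\log h)\big)=\sum_n\nu(h\rho_n\log\rho_n)<0 .$$
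So $D\tau(\varphi)\varphi<0$ by (9). The implicit function theorem gives a real-analytic function $\beta(\psi)$, defined near $\varphi$, such that $\beta\mapsto\tau(\beta\psi)$ changes sign from positive to negative at $\beta(\psi)$. Since $\beta\psi\in\mathcal I$ exactly when $\beta<\beta_*(\psi)$, we have $\beta(\psi)=\beta_*(\psi)$.

**Singular case.** Suppose $\varphi\in\mathcal T_{\rm sing}$.

If $\gamma<\alpha$, then $\theta(\beta(\varphi+tu))=\beta t>0$ for all $\beta,t>0$. By Lemma 8, $\beta_*(\varphi+tu)=\infty$. So $\beta_*$ is discontinuous at $\varphi$.

If $\gamma=\alpha$, take $\eta$ as in (12). By (4),
$$\theta\big(\beta(\varphi+t\eta)\big)=\alpha-\beta(\alpha-|t|)\qquad(\beta>0).$$
For $|t|<\alpha$, Lemma 8 gives
$$\beta_*(\varphi+t\eta)\ge\frac{\alpha}{\alpha-|t|}\ge1+\frac{|t|}\alpha ,$$
with equality at $t=0$. So $\beta_*$ is not Gateaux differentiable at $\varphi$. ∎
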